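# Tight bounds for maximum response time in Switch Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Switch Scheduling, the $n$ edges of a bipartite multigraph are released over time, one matching is served per day, and the longest response time of an edge is to be minimised. This is the delay problem of an input-queued crossbar switch. Jahanjou, Rajaraman and Stalfa (SPAA 2020) proved that approximation ratios below $4/3$ are NP-hard, and asked whether any reasonable approximation is possible without extra capacity. We show that it is not: for every $\varepsilon>0$, it is NP-hard to distinguish an optimum of at most $3$ from an optimum above $n^{1/2-\varepsilon}$. We match this with a polynomial-time algorithm of additive error $5\sqrt n$. The same authors asked whether constant response time is achievable if no vertex receives more than $|J|+1$ edges in any interval $J$. We show that the worst case is $\Theta(\sqrt n)$, already on four vertices. Our reduction also shows that the optimal online competitive ratio is $\Theta(\sqrt n)$.

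## 1 Introduction

We determine, up to a factor $n^{\varepsilon}$, how well the maximum response time of a switch can be approximated; along the way we obtain tight bounds for bursty traffic and for online scheduling.

A *switch* has left and right *ports*. A *flow* is a unit request between a left port and a right port, released on a given day. Each port can serve one flow per day, so the flows served on one day form a matching. The *response time* of a flow is the number of days from its release to its service, counting both ends. *Switch Scheduling* asks for a schedule that minimises the maximum response time (see Section 2 for formal definitions).

If all flows are released together, this is bipartite edge colouring, which is solved by Kőnig's theorem. With release days, the problem was studied by Jahanjou, Rajaraman and Stalfa [12]. They proved that approximation ratios below $\frac43$ are NP-hard, and that the optimum can be attained if every port is given one extra unit of capacity. They left two questions about the maximum response time open.

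1. Is extra capacity needed to obtain any reasonable approximation?
2. Suppose that in every interval $J$ of days, each port receives at most $|J|+1$ flows. Can all flows be served with constant response time, without extra capacity?

To our knowledge, both have remained open, and $\frac43$ is the best hardness bound known. We answer the first question with yes and the second with no, with essentially tight bounds in both cases.

Our method comes from the work of Biktairov, Gąsieniec, Jiamjitrak, Namrata, Smith and Wild [4] on *Polyamorous Scheduling*, where the edges of a fixed graph must be scheduled periodically. They measure an instance against its most loaded vertex. For hardness on bipartite graphs, they build gadgets from vertices that have no free day. One such vertex, the *True Clock*, fixes a reference pattern. The others carry truth values relative to this pattern, and *tension* gadgets turn a false clause into a conflict. Their gap is $\frac{13}{12}$, because the gadgets are rigid only while the deadlines are exact.

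We keep the clock and the saturated vertices, but change what they carry. A port that receives a flow every day can never reduce its *backlog*. We therefore store a truth value as the difference between the backlog of a port and that of the clock. This encoding survives even when every flow may be very late. A false clause now raises the backlog of the clock by one, permanently, so repeating the formula makes the gap grow.

### 1.1 Related Work

Scheduling the edges of a bipartite graph with time restrictions is a form of timetabling, whose NP-completeness is due to Even, Itai and Shamir [8]. Jahanjou et al. [12] also allow general demands and capacities, and give an $O(\log n)$-approximation for the average response time of unit flows using extra capacity. Dinitz and Moseley [7] give competitive online algorithms for weighted response time with speed $2+\varepsilon$. For maximum response time on unrelated machines, where a job occupies one machine rather than two ports, there is an $O(\log n)$-approximation without any augmentation [2].

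In the networking literature, traffic is often described by its rate and *burstiness* [6], and delay guarantees usually assume a speedup or a load below one. For instance, speedup two suffices to emulate an output-queued switch [5]. Serving traffic in edge-coloured batches, as we do in Section 3.2, is standard; see Weller and Hajek [17].

Long streams of short jobs are a familiar way to magnify small scheduling errors. Kellerer, Tautenhahn and Woeginger [13] use them to prove $n^{1/2-\varepsilon}$-hardness for non-preemptive *total* flow time on one machine. Our streams serve a different purpose: they impose linear equations on backlogs.

Polyamorous Scheduling was introduced in [10]. Its optimum is within a constant factor of the load of the busiest vertex [4], and the constant has since been improved to $4$ [1]. A matroid version is studied in [15]. As we will see, the corresponding statement for Switch Scheduling fails by a polynomial factor.

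### 1.2 Our Results

Throughout, $n$ is the number of flows and $\mathrm{OPT}$ is the optimal maximum response time. The *burstiness* of an instance is the least integer $\sigma\ge0$ such that each port receives at most $|J|+\sigma$ flows in every interval $J$. Our main result, proved in Section 5, answers the first question.

**Theorem 1.1 (Hardness of approximation).** *For every $\varepsilon>0$, it is NP-hard to distinguish instances with $\mathrm{OPT}\le3$ from instances with $\mathrm{OPT}>n^{1/2-\varepsilon}$, even for burstiness $1$. Hence, unless P = NP, Switch Scheduling has no polynomial-time $n^{1/2-\varepsilon}$-approximation for any $\varepsilon>0$.*

The constant $3$ is best possible unless P = NP. Indeed, $\mathrm{OPT}\le2$ gives each flow two possible days and pairwise conflicts, which is an instance of 2SAT. Section 3 shows that the exponent is best possible too, even for additive error.

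**Theorem 1.2 (Additive approximation).** *A schedule with maximum response time at most $\mathrm{OPT}+5\sqrt n$ can be computed in polynomial time.*

The second question is the case $\sigma=1$ of the next theorem, whose lower bound is proved in Section 4.

**Theorem 1.3 (Burstiness).**

*(a) An online algorithm serves every instance of burstiness $\sigma$ with maximum response time at most $1+\sqrt{8\sigma n}$.*

*(b) For all integers $\sigma,k\ge1$, there is an instance on a $2\times2$ switch with burstiness $\sigma$, with $n\le 8k^2\sigma$ flows, and with $\mathrm{OPT}>k\sigma\ge\sqrt{\sigma n/8}$.*

Section 6 applies the reduction to three variants of the problem.

**Theorem 1.4 (Online scheduling).** *There is a deterministic $(1+\sqrt{2n})$-competitive online algorithm. Every randomised online algorithm has competitive ratio $\Omega(\sqrt n)$, even on a $5\times5$ switch.*

A *$T$-augmented* schedule may serve two matchings on each day divisible by $T$. The extra capacity used in [12] corresponds to $T=1$. The quantity $\mathrm{OPT}$ always refers to ordinary schedules.

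**Theorem 1.5 (Extra capacity).** *Given an instance and $T$, a $T$-augmented schedule with maximum response time at most $\mathrm{OPT}+6T$ can be computed in polynomial time. For every $\varepsilon>0$, it is NP-hard to distinguish $\mathrm{OPT}\le3$ from the case that every $T$-augmented schedule has maximum response time above $T^{1-\varepsilon}$.*

**Theorem 1.6 (Other norms).** *For every rational $p>1$ and every $\varepsilon>0$, it is NP-hard to approximate the minimum $\ell_p$-norm of the response times within $n^{(p-1)/(2p-1)-\varepsilon}$.*

The case $p=1$, the average response time, is not settled here.

## 2 Preliminaries

Days are positive integers, and $\Delta(G)$ is the maximum degree of a multigraph $G$. We use Kőnig's theorem [14]: the edges of a bipartite multigraph $G$ can be partitioned, in polynomial time, into $\Delta(G)$ matchings.

**Definition 2.1 (Switch Scheduling).** An instance is a bipartite multigraph whose vertices are *ports* and whose $n\ge1$ edges are *flows*, together with a release day $r(f)$ for each flow $f$. A *schedule* $S$ assigns a day $S(f)\ge r(f)$ to each flow, such that flows sharing a port get different days. The response time of $f$ is $\rho_S(f)=S(f)-r(f)+1$. The goal is to minimise $\rho(S)=\max_f\rho_S(f)$.

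Serving one flow per day in order of release shows that $\mathrm{OPT}\le n$.

Fix a schedule. A flow $f$ is *pending* on day $t$ if $r(f)\le t<S(f)$. The *backlog* $b_v(t)$ is the number of flows at port $v$ that are pending on day $t$, with $b_v(0)=0$. We write $d_v(t)$ for the number of flows at $v$ released on day $t$. All our lower bounds rest on the following two lemmas.

**Lemma 2.2 (Backlog).** *For every port $v$ and day $t$,*

*(a) $b_v(t)\ge b_v(t-1)+d_v(t)-1$, and*

*(b) $\rho(S)>b_v(t)$.*

*Proof.* Port $v$ serves at most one flow per day, which gives (a). If $b_v(t)\ge1$, the last of these pending flows to be served is served no earlier than day $t+b_v(t)$. It was released by day $t$, which gives (b). If $b_v(t)=0$, then (b) is trivial. ∎

**Lemma 2.3 (Balance).** *Let $A$ be a set of left ports and $B$ a set of right ports. Suppose that*

*(i) every flow that is released on days $t-L+1,\dots,t$ and has an endpoint in $A\cup B$ joins $A$ to $B$, and*

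*(ii) no flow released on or before day $t-L$ is pending on day $t$.*

*Then $\sum_{v\in A}b_v(t)=\sum_{v\in B}b_v(t)$. Condition (ii) holds whenever $\rho(S)\le L$.*

*Proof.* By (i) and (ii), both sums count the pending flows between $A$ and $B$. A flow violating (ii) has response time at least $L+2$. ∎

## 3 Approximating Switch Scheduling

We begin with the lower bound given by a single port, then analyse a simple online algorithm against it. The additive approximation needs a stronger, linear-programming bound.

### 3.1 Lower bound due to a single port

**Lemma 3.1.** *Every instance of burstiness $\sigma$ has $\mathrm{OPT}\ge\sigma+1$.*

*Proof.* An optimal schedule serves all flows released in an interval $J$ within a window of $|J|+\mathrm{OPT}-1$ days. So no port receives more than this many flows during $J$. ∎

This bound plays the role of the maximum personal growth rate in [4].

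### 3.2 Flush

**Definition 3.2 (Flush).** On any day on which no batch is in progress, let the next *batch* $G$ consist of all released, unserved flows. If $G$ is non-empty, partition it into $\Delta(G)$ matchings and serve them on consecutive days, starting today.

*Proof of Theorem 1.3(a).* If $\sigma=0$, every flow is served on its release day, so assume $\sigma\ge1$. Let batch $i$ start on day $t_i$ and last $\Delta_i$ days, and let $\Delta=\max_i\Delta_i$.

If $t_i=t_{i-1}+\Delta_{i-1}$, then batch $i$ was released during the $\Delta_{i-1}$ days $t_{i-1}+1,\dots,t_i$. Hence $\Delta_i\le\Delta_{i-1}+\sigma$, and its flows have response time at most $\Delta_{i-1}+\Delta_i-1$. Otherwise, or if $i=1$, the whole batch was released on day $t_i$. Then $\Delta_i\le1+\sigma$, and its response times are at most $\Delta_i$. In all cases the response time is at most $2\Delta-1$.

Now go backwards from a longest batch. For every integer $j\ge0$ with $\Delta-j\sigma>1$, the $j$-th batch before it exists and lasts at least $\Delta-j\sigma$ days. A batch contains at least as many flows as it has days, so
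$$n\;\ge\;\sum_{j\ge0}\max\{0,\Delta-1-j\sigma\}\;\ge\;\frac{(\Delta-1)^2}{2\sigma}.$$
Thus $2\Delta-1\le1+\sqrt{8\sigma n}$. ∎

**Corollary 3.3.** *Flush is $(1+\sqrt{2n})$-competitive.*

*Proof.* We have $\sqrt{8\sigma n}\le(\sigma+1)\sqrt{2n}$, and Lemma 3.1 applies. ∎

### 3.3 Additive approximation

Jahanjou et al. [12] round a linear program at the cost of extra capacity on every day. We round on blocks of days instead, so that the cost is paid only once per block. The rounding itself is the standard argument of Beck and Fiala [3].

For an integer $Q\ge1$, *block* $i\ge0$ is the interval $[iQ,(i+1)Q-1]$.

**Lemma 3.4.** *Given $Q$, we can partition the flows in polynomial time into multigraphs $G_i$ with $\Delta(G_i)\le Q+3$, such that every $f\in G_i$ satisfies*
$$r(f)\le(i+1)Q-1\qquad\text{and}\qquad iQ\le r(f)+\mathrm{OPT}-1. \tag{1}$$

*Proof.* For $\rho\in\{1,\dots,n\}$, introduce a variable $x_{f,i}\in[0,1]$ whenever block $i$ meets $[r(f),r(f)+\rho-1]$. There are at most $n^2$ variables. Consider the constraints
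$$\sum_i x_{f,i}=1\quad\text{for each flow }f,\qquad\qquad\sum_{f\ni v}x_{f,i}\le Q\quad\text{for each port }v\text{ and block }i.$$
An optimal schedule gives a solution for $\rho=\mathrm{OPT}$. Take the least $\rho$ for which a solution exists, so that $\rho\le\mathrm{OPT}$.

Call a variable *floating* if it lies strictly between $0$ and $1$. While there are $K>0$ floating variables, do the following. Fix all other variables, and discard every port constraint with at most four floating variables. Then move to a vertex of the remaining polytope, which is non-empty as it contains the current point.

A flow constraint with a floating variable has at least two of them, so there are at most $K/2$ such constraints. Each variable lies in two port constraints, so at most $2K/5$ of those remain. As $K/2+2K/5<K$, some floating variable equals $0$ or $1$ at the vertex. The process therefore ends after at most $n^2$ steps.

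A port constraint holds at the moment it is discarded, and afterwards its left-hand side grows by less than $4$. Its final value is an integer, hence at most $Q+3$. Let $G_i$ consist of the flows with $x_{f,i}=1$. ∎

*Proof of Theorem 1.2.* Apply Lemma 3.4, and put $e_i=\max\{0,\Delta(G_i)-Q\}\le3$. If $e_i>0$, then $G_i$ has more than $Q$ flows, so $\sum_i e_i\le3n/Q$.

By Kőnig's theorem, we can serve $G_i$ on the $Q+e_i$ consecutive days starting with day $(i+1)Q-1+\sum_{j<i}e_j$. These ranges are disjoint, and by (1) no flow is served before its release. A flow in $G_i$ is served by day $(i+2)Q-2+3n/Q$. By (1) again, its response time is at most
$$\mathrm{OPT}+2Q-2+3n/Q .$$
For $Q=\lceil\sqrt{3n/2}\,\rceil$, this is at most $\mathrm{OPT}+2\sqrt{6n}<\mathrm{OPT}+5\sqrt n$. ∎

## 4 Burstiness

This section shows that the bound of Lemma 3.1 can be far from the optimum. The construction is a small version of the reduction in Section 5.

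*Proof of Theorem 1.3(b).* Let $u,u'$ be the left ports and $z,z'$ the right ports, and let $L=k\sigma$. On a *straight day*, the flows $uz$ and $u'z'$ are released. The instance consists of $k$ consecutive rounds, each of the following form:

1. one straight day, on which $\sigma$ additional flows $uz'$ are released;
2. $L$ straight days;
3. $\sigma$ days on each of which only a flow $u'z$ is released;
4. $L$ straight days.

There are $n=k(4L+2\sigma+2)\le8k^2\sigma$ flows. Ports $u'$ and $z$ receive exactly one flow per day. Ports $u$ and $z'$ have a surplus of $\sigma$ in step 1, but receive nothing on the $\sigma$ days of step 3 before their next surplus. Hence the burstiness is $\sigma$.

Suppose that some schedule has $\rho(S)\le L$. By Lemma 2.3, at the end of step 2 and at the end of step 4 we have
$$b_u=b_z\qquad\text{and}\qquad b_{u'}=b_{z'}. \tag{2}$$

Assume that all four backlogs are at least $c$ before a round. By Lemma 2.2(a), $b_u$ and $b_{z'}$ are at least $c+\sigma$ at the end of step 2. By (2), so are $b_z$ and $b_{u'}$. These last two backlogs never decrease. Applying (2) at the end of step 4 shows that all four backlogs are then at least $c+\sigma$.

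After $k$ rounds, every backlog is at least $L$. This contradicts Lemma 2.2(b). ∎

## 5 Inapproximability

In this section we prove Theorem 1.1.

### 5.1 Overview of Proof

We reduce from *Positive 1-in-3SAT*. An instance $\varphi$ is a list of clauses, each a set of three variables. It is *satisfiable* if some 0/1 assignment gives the value $1$ to exactly one variable in every clause. Deciding this is NP-complete [16; 9, problem LO4]. Let $s$ be the number of variables plus the number of clauses.

From $\varphi$ and an integer $L\ge2$, we will build a sequence of days called a *round*. One port is the *clock*. A round is *clean* in a schedule if, roughly, no flow waits through one of its streams of $L$ days; Section 5.3 gives the definition.

**Lemma 5.1 (Reduction).** *Given $\varphi$, we can compute an integer $P=O(s^3)$, $P\ge2$, with the following property. For all $L\ge2$ and $R\ge1$, we can construct in time polynomial in $s$, $L$ and $R$ an instance of burstiness $1$ that consists of $R$ identical rounds, such that:*

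*(a) a round lasts between $L$ and $PL$ days, and releases at most $PL$ flows;*

*(b) the clock receives exactly one flow on every day of every round;*

*(c) if $\varphi$ is satisfiable, then $\mathrm{OPT}\le3$;*

*(d) if $\varphi$ is unsatisfiable, then in every schedule the backlog of the clock increases during every clean round;*

*(e) in a schedule with $\rho(S)\le L$, every round is clean.*

*Proof of Theorem 1.1.* We may assume $\varepsilon<\frac12$. Fix an integer $k\ge1/(4\varepsilon)$, and take $L=R=P^k$. The instance has polynomial size, and $n\le PL^2=L^{2+1/k}$. Hence $n^{1/2-\varepsilon}\le L$.

If $\varphi$ is satisfiable, then $\mathrm{OPT}\le3$. Now let $\varphi$ be unsatisfiable, and suppose that $\rho(S)\le L$. By (d) and (e), the clock has backlog at least $L$ after the last round, contradicting Lemma 2.2(b). Thus $\mathrm{OPT}>L\ge n^{1/2-\varepsilon}$.

For the last assertion of the theorem, use this gap with $\varepsilon/2$ in place of $\varepsilon$. For large $n$ we have $3n^{1/2-\varepsilon}\le n^{1/2-\varepsilon/2}$, so an $n^{1/2-\varepsilon}$-approximation would separate the two cases. ∎

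**Remark 5.2.** Under the Exponential Time Hypothesis, no polynomial-time algorithm has ratio $\sqrt n/\log^4n$. Take $L=R=2^{\lceil\sqrt s\rceil}$. Then $\log n=\Theta(\sqrt s)$ and $L\ge\sqrt{n/P}=\Omega(\sqrt n/\log^3n)$, so such an algorithm would decide $\varphi$ in time $2^{O(\sqrt s)}$. This is ruled out by the sparsification lemma [11] and the standard linear-size reduction from 3SAT.

### 5.2 Overview of Reduction

We first rewrite $\varphi$ as equations of a form that a switch can test.

**Definition 5.3 (Balance system).** A *balance system* has $N$ *main ports*. Each is a left or a right port, and has *type* $0$, $1$ or *free*. There is a distinguished left port $o$ and a distinguished right port $z$, both of type $0$. The system also has a list of $M\ge1$ *equations*
$$\sum_{v\in A}v=\sum_{v\in B}v,$$
where $A$ is a set of left main ports, $B$ is a set of right main ports, and $|A|=|B|\in\{1,2\}$.

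A *solution* is a map $\alpha$ from the main ports to $\{0,1\}$ that satisfies all equations and gives each port of type $0$ or $1$ that value.

**Lemma 5.4.** *From $\varphi$ we can construct a balance system with $N,M=O(s)$ that has a solution if and only if $\varphi$ is satisfiable.*

*Proof.* Take $o$, $z$, a left port $w$ of type $1$, and a free left port for each variable. For each clause $\{x,x',x''\}$, add two new free right ports $y,y'$ and the equations
$$x+x'=y+z,\qquad x''=y',\qquad w+o=y+y'.$$
These imply $x+x'+x''=1$. Conversely, if $x+x'+x''=1$, then $y=x+x'$ and $y'=x''$ lie in $\{0,1\}$ and satisfy all three equations. ∎

A round is assembled from three kinds of gadget:

- *phases*, each of which imposes one equation on the backlogs;
- *sweeps*, which copy the backlog of the clock to all main ports, or pass any excess back to the clock;
- a *raising day* and a *lowering day*, which make room for truth values.

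### 5.3 The Clock & Phases

The clock is the port $z$. Every main port $v$ gets its own *private partner*, a new port on the opposite side. A *private flow* at $v$ joins $v$ to this partner, and the partner has no other flows. On a *quiet day*, one private flow is released at every main port.

**Definition 5.5 (Phase).** The *phase* for an equation with sides $A$ and $B$ is one quiet day followed by $L$ *stream days*. On each stream day we release

- one private flow at every main port outside $A\cup B$, and
- a perfect matching between $A$ and $B$.

If $|A|=2$, the two perfect matchings between $A$ and $B$ alternate. The last stream day is the *checkpoint* of the phase.

In a given schedule, a phase is *clean* if no flow released before its first stream day is pending at its checkpoint. Every main port receives exactly one flow on each day of a phase. Lemmas 2.2(a) and 2.3 therefore give the following.

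**Lemma 5.6 (Phases).** *During a phase, no backlog of a main port decreases. At the checkpoint of a clean phase, $\sum_{v\in A}b_v=\sum_{v\in B}b_v$. If $\rho(S)\le L$, then every phase is clean.*

**Definition 5.7 (Round).** The *round* of a balance system has five consecutive parts.

1. **Opening sweep.** A phase for $x=z$ for each left main port $x$, followed by a phase for $o=y$ for each right main port $y$.
2. **Raising day.** A quiet day, with one additional private flow at each port of type $1$.
3. **Tests.** $N+1$ consecutive *passes*. A pass has one phase for each equation of the system, in the order of the list.
4. **Lowering day.** One private flow at each port of type $0$, and no other flows.
5. **Closing sweep.** A phase for $o=y$ for each right main port $y$, followed by a phase for $x=z$ for each left main port $x$.

A round is *clean* if all its phases are clean.

The number of flows that a main port receives per day is as follows.

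| Type | Sweeps and tests | Raising day | Lowering day |
|---|---|---|---|
| $0$ | 1 | 1 | 1 |
| $1$ | 1 | 2 | 0 |
| free | 1 | 1 | 0 |

In particular, the backlog of the clock never decreases during a round.

**Lemma 5.8 (Sweeps).** *In a clean round, the following hold.*

*(a) After the opening sweep, every main port has at least the backlog that the clock had before the round.*

*(b) After the closing sweep, the clock has at least the backlog that any main port had before this sweep.*

*Proof.* We use Lemma 5.6 throughout. For (a), let $c$ be the backlog of the clock before the round. At the checkpoint of $x=z$ we have $b_x=b_z\ge c$. So all left main ports, including $o$, reach $c$. At the checkpoint of $o=y$ we then have $b_y=b_o\ge c$. None of these backlogs decreases during the sweep.

For (b), the first group of phases makes $b_o$ at least the initial backlog of every right main port. The second group makes $b_z$ at least the backlog that any left main port, including $o$, had when that group began. ∎

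### 5.4 Variables

A port represents the value $1$ by staying one flow behind throughout the tests. The next lemma shows that it can do so without making any flow wait long.

**Lemma 5.9 (Schedules from solutions).** *If a balance system has a solution, then the flows of its round can be served within the days of that round, with response times at most $3$.*

*Proof.* Let $\alpha$ be a solution, and call a main port $v$ *high* if $\alpha(v)=1$. In each equation, $A$ and $B$ contain equally many high ports. Pair up the high ports of $A$ with those of $B$, and call the two ports of a pair *mates* for this equation. We *mark* the following flows:

- one private flow at each high port on the raising day;
- every private flow at a high port that is released during the tests;
- in each test phase, every flow that joins two mates for its equation.

A *turn* of a high port is a day on which it receives a marked flow, or the lowering day. We serve each unmarked flow on its release day, and each marked flow on the next turn of a high endpoint.

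This is well defined. A marked flow with two high endpoints joins two mates $x$ and $y$ in some phase. The next turn of both is the next release of a flow $xy$ in that phase, if there is one. Otherwise it is the day after the checkpoint, which is a quiet test day or the lowering day.

Next, no port serves two flows on one day. A main port that is not high has no marked flows and receives at most one flow per day. A high port serves

- the one flow it receives, on each day of a sweep;
- at most one flow, an unmarked one, on the raising day;
- on each test day, either the unmarked flow it receives that day, or, if it receives a marked flow, the previous marked flow;
- its last marked flow on the lowering day, when it receives nothing.

A private partner shares all its flows with one main port, so it has no conflicts either.

Finally, consecutive turns of a high port are at most two days apart. Every quiet test day is a turn, and so is every stream day of a test phase whose equation does not involve the port. In the other test phases, the flow between the port and its mate is released at least once in any two consecutive stream days. Hence every response time is at most $3$. ∎

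For example, take the equation $x+x'=y+z$ with $\alpha(x')=\alpha(y)=1$, and let $L=4$. Write $p_v$ for a private flow at $v$. The marked flows behave as follows.

| Day | quiet | 1 | 2 | 3 | 4 | next quiet |
|---|---|---|---|---|---|---|
| Marked flows released | $p_{x'},p_y$ | – | $x'y$ | – | $x'y$ | $p_{x'},p_y$ |
| Marked flows served | earlier ones | – | $p_{x'},p_y$ | – | $x'y$ | $x'y$ |

### 5.5 Tension

The next lemma is the converse. It makes no assumption on how large the backlog already is, which is what allows us to repeat the round.

**Lemma 5.10 (Tension).** *If the clock has the same backlog before and after a clean round, then the balance system has a solution.*

*Proof.* Let $c$ be this backlog. We bound the backlogs of the main ports at both ends of the tests.

By Lemma 5.8(a), every main port has backlog at least $c$ after the opening sweep. By Lemma 2.2(a), this is still true after the raising day, and the ports of type $1$ then have backlog at least $c+1$.

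By Lemma 5.8(b), every main port has backlog at most $c$ after the lowering day. Apply Lemma 2.2(a) to that day. It shows that at the end of the tests, the ports of type $0$ have backlog at most $c$, and all other main ports have backlog at most $c+1$.

Backlogs do not decrease during the tests. Therefore, from the end of the raising day to the end of the tests,

- each port of type $0$ has backlog exactly $c$;
- each port of type $1$ has backlog exactly $c+1$;
- each free port has backlog $c$ or $c+1$, and its backlog changes at most once.

There are at most $N$ changes in total, so one of the $N+1$ passes contains none. Let $\alpha(v)=b_v-c$ during that pass. This is a 0/1 assignment that respects the types. For every equation, the checkpoint of its phase in that pass gives $\sum_{v\in A}b_v=\sum_{v\in B}b_v$. Since $|A|=|B|$, subtracting $c|A|$ from both sides shows that $\alpha$ satisfies the equation. ∎

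### 5.6 Proof of Reduction

*Proof of Lemma 5.1.* Take $R$ consecutive copies of the round of the system from Lemma 5.4, on the same ports.

A round has $q=2N+(N+1)M$ phases, so it lasts $q(L+1)+2\le2qL$ days. At most $2N$ flows are released per day. Thus (a) holds with $P=4Nq=O(s^3)$. Property (b) holds because $z$ has type $0$.

The only ports that ever receive two flows on one day are $w$ and its private partner, on raising days. Both receive nothing on the following lowering day. Hence the burstiness is $1$.

Property (c) follows by applying Lemma 5.9 to each round. Property (d) follows from Lemma 5.10, since the backlog of the clock cannot decrease. Property (e) is part of Lemma 5.6. ∎

## 6 Variants

### 6.1 Online scheduling

An online algorithm must choose a truth value before it sees the equation that tests it. A fixed system of five main ports is enough to exploit this.

*Proof of Theorem 1.4.* The upper bound is Corollary 3.3.

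For the lower bound, take left ports $o,x_1,x_2$ and right ports $z,y$, where $x_1,x_2$ are free and $y$ has type $1$. With the private partners, this is a $5\times5$ switch. For $\theta\in\{1,2\}$, consider the equations
$$x_1+x_2=y+z,\qquad x_\theta=z .$$
Both systems have a solution. The input consists of $2L$ rounds, each with its own independent, uniformly random $\theta$. Then $n=\Theta(L^2)$, and $\mathrm{OPT}\le3$ by Lemma 5.9.

Fix the random bits of the algorithm. In each round, let $x_i$ be the one of $x_1,x_2$ with the larger backlog at the checkpoint of the first test phase, with $i=1$ in case of a tie. Call the round a *hit* if $\theta=i$. The input up to that checkpoint does not depend on the current $\theta$. So the hits are independent events of probability $\frac12$, and with probability at least $\frac12$ there are at least $L$ of them.

Consider a clean hit, and let the clock start it with backlog $c$. By Lemma 5.8(a) and Lemma 2.2(a), we have $b_y\ge c+1$ and $b_z\ge c$ after the raising day. At the first test checkpoint, $b_{x_1}+b_{x_2}\ge2c+1$, and hence $b_{x_\theta}\ge c+1$. At the second, $b_z=b_{x_\theta}\ge c+1$.

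So if there are at least $L$ hits, then either some round is not clean or the clock reaches backlog $L$. In both cases $\rho(S)>L$. By averaging, there is a fixed input on which the expected maximum response time exceeds $L/2$. The competitive ratio is therefore at least $L/6=\Omega(\sqrt n)$. ∎

### 6.2 Extra capacity

*Proof of Theorem 1.5.* For the algorithm, apply Lemma 3.4 with $Q=3T$. Serve $G_i$ on the $Q$ days starting with day $(i+1)Q-1$. Three of these days are divisible by $T$, so $Q+3$ matchings are available. By (1), the response times are at most $\mathrm{OPT}+2Q-2<\mathrm{OPT}+6T$.

For the hardness, fix an integer $k\ge1/\varepsilon$, and use Lemma 5.1 with $L=(3P)^k$ and $R=6L$. Let $T$ be three times the length of a round. Then $T\le3PL=L^{1+1/k}$, so $T^{1-\varepsilon}\le L$. If $\varphi$ is satisfiable, then $\mathrm{OPT}\le3$.

Suppose that $\varphi$ is unsatisfiable and that a $T$-augmented schedule has maximum response time at most $L$. All rounds are then clean. Exactly $2L$ rounds contain a day divisible by $T$, and in each of them the backlog of the clock falls by at most one.

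The proof of Lemma 5.10 uses port capacities only on the days of the round in question. So in each of the other $4L$ rounds, the backlog of the clock rises. It ends at $2L$ or more. The clock serves at most two flows per day, so some flow has response time above $L$, a contradiction. ∎

### 6.3 Other norms

*Proof of Theorem 1.6.* For a schedule $S$, write $\mu(S)=\bigl(\frac1n\sum_f\rho_S(f)^p\bigr)^{1/p}$. This is the $\ell_p$-norm up to a factor that depends only on $n$. Let $h=\lceil L^{1-1/p}\rceil$, and use Lemma 5.1 with $R=4h$, so that $n\le4PhL$. If $\varphi$ is satisfiable, some schedule has $\mu(S)\le3$.

Let $\varphi$ be unsatisfiable and let $S$ be any schedule. We distinguish two cases.

First, suppose that at least $h$ rounds are not clean. In each of them, some flow is pending on all $L$ stream days of a phase. A flow that accounts for $j$ of these rounds has response time above $jL$, and $(jL)^p\ge jL^p$. Hence $\sum_f\rho_S(f)^p\ge hL^p$, and $\mu(S)\ge L^{1-1/p}/(4P)$.

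Otherwise, more than $h$ of the first $2h$ rounds are clean. The clock then has backlog at least $h$ throughout the last $2h$ rounds, which last at least $2hL$ days. Hence $\sum_f\rho_S(f)\ge2h^2L$, and the power mean inequality gives $\mu(S)\ge2h^2L/n\ge h/(2P)$.

The gap between the satisfiable and the unsatisfiable case is thus at least $L^{1-1/p}/(12P)$, while $n\le8PL^{2-1/p}$. Taking $L=P^k$ for a sufficiently large constant $k$ makes the gap exceed $n^{(p-1)/(2p-1)-\varepsilon}$. ∎

## 7 Conclusion and Open Problems

We have answered both questions of Jahanjou, Rajaraman and Stalfa on the maximum response time of a switch. Without extra capacity, the best polynomial-time approximation ratio has exponent $\frac12$ unless P = NP, and burstiness $1$ can force a delay of order $\sqrt n$. In contrast to Polyamorous Scheduling, no single vertex explains the optimum: saturated ports pass their backlog to one another and never lose it.

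Our method gives nothing for the average response time. There, a schedule can leave a few flows waiting for a very long time at little cost, and such flows break the equations of Lemma 2.3. Accordingly, the exponent in Theorem 1.6 tends to $0$ as $p$ tends to $1$. The following question, also raised in [12], remains open.

**Question 7.1 (Average response time).** *Does the average response time have a polylogarithmic approximation without extra capacity?*

We also do not know whether the exponent in Theorem 1.6 is tight for finite $p$. Finally, the hardness in Theorem 1.5 needs $T$ to grow with the input. It would be interesting to know whether an additive error of order $T$ is unavoidable for every fixed $T$.
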